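\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}
\title{Spectral gap for the zeros of Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

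\begin{abstract}
We prove that the unlabelled Brownian dynamics of the zeros of the Gaussian entire function has a spectral gap, which lies between $1/8$ and $2e$. The same lower bound holds for the roots of the $SU(2)$ random polynomial of every degree. Both results follow from a general criterion: the zeros of a Gaussian analytic function on a Riemann surface satisfy a Poincar\'e inequality as soon as an explicit kernel, built from the covariance of the function, passes the Schur test. The constant is linear in the Schur bound, and this dependence is optimal. No determinantal, Gibbsian or curvature structure is used.
\end{abstract}

\maketitle

\section{Introduction}
There are two classical models of a rigid, isometry-invariant point process in the plane: the Ginibre process and the zero set of the Gaussian entire function \cite{HKPV09}. For the first, Suzuki \cite{Suz26} recently proved that the reversible Brownian dynamics of infinitely many unlabelled particles has a spectral gap, equal to two. He also showed that each finite Ginibre system has gap one, a result obtained independently by Chafa\"i \cite{Cha26}. A gap is exceptional for a conservative translation-invariant system, in which long density waves normally relax slowly. Suzuki asked how far the picture extends beyond Ginibre, and under what structural conditions.

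\smallskip
In this paper we prove the existence of a spectral gap for the second model. We obtain it from a sufficient condition which applies to Gaussian zero sets in general, finite or infinite. To our knowledge, no Poincar\'e inequality in the positions of the points, uniform in the size of the system, was previously known for these processes.

Three features separate this problem from the Ginibre case. First, the zeros are neither determinantal nor Gibbsian. Given the zeros outside a disc, both the number and the sum of the zeros inside are determined \cite{GP17}. The conditional laws are therefore singular, and the quasi-Gibbs theory of \cite{Osa13} does not apply.

Second, the argument of \cite{Suz26} rests on the uniform positivity of the complex Hessian of the Gaussian weight. For the roots of a random polynomial, the corresponding Hessian is a multiple of the Fubini--Study metric on the coefficients. It has no uniform lower bound in terms of the positions of the roots.

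Third, although the coefficients satisfy the Gaussian Poincar\'e inequality, the zeros are not Lipschitz functions of them. A zero $x$ moves at speed $1/|f'(x)|$, and a test function may concentrate its gradient on configurations where this speed is large. The main point of the paper is a way of removing this factor.

\subsection{Main result}
Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussian variables, with $\EE|\xi_n|^2=1$. The \emph{Gaussian entire function} is
\[
 f(z)=\sum_{n\ge0}\xi_n\frac{z^n}{\sqrt{n!}} .
\]
Write $\gamma_f$ for the counting measure of its zeros and $\mu$ for the law of $\gamma_f$. This point process is invariant under isometries and has intensity $1/\pi$, like the Ginibre process.

A \emph{cylinder function} is a function of the form
\begin{equation}\label{eq:cyl}
 F(\gamma)=\Theta\bigl(\langle\varphi_1,\gamma\rangle,\ldots,\langle\varphi_l,\gamma\rangle\bigr),
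 \qquad \langle\varphi,\gamma\rangle=\sum_{x\in\gamma}\varphi(x),
\end{equation}
with real $\varphi_i\in C_c^\infty$ and $\Theta\in C_b^\infty(\R^l)$. We call $F$ \emph{$U$-local} if all the $\varphi_i$ can be taken with support in $U$. Let $\nabla_xF(\gamma)=\sum_i(\partial_i\Theta)\nabla\varphi_i(x)$ be the gradient with respect to the point $x$. With the normalisation of \cite{Suz26}, we set
\begin{equation}\label{eq:form}
 \E(F)=\frac12\,\EE\sum_{x\in\gamma_f}|\nabla_xF(\gamma_f)|^2 .
\end{equation}

\begin{theorem}[Spectral gap for the infinite system]\label{thm:inf}
The form $\E$ is closable in $L^2(\mu)$, and its closure $(\E,\D)$ satisfies
\[
 \frac18\ \le\ \inf_{\substack{F\in\D\\ \Var(F)>0}}\frac{\E(F)}{\Var(F)}\ \le\ 2e .
\]
Moreover, if the cylinder functions $F$ and $G$ are $U$-local and $V$-local respectively, and $d=\operatorname{dist}(U,V)$, then
\begin{equation}\label{eq:decay}
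 |\Cov(F,G)|\le 8\,e^{-d^2/2}\,\E(F)^{1/2}\E(G)^{1/2}.
\end{equation}
\end{theorem}

Cylinder functions are stable under smooth contractions, so $(\E,\D)$ is a Dirichlet form. Its Markov semigroup $(T_t)$ is the analogue, for Gaussian zeros, of the unlabelled Ginibre interacting Brownian motion. Theorem~\ref{thm:inf} gives
\[
 \|T_tF-\mu(F)\|_{L^2(\mu)}\le e^{-t/8}\|F-\mu(F)\|_{L^2(\mu)},\qquad F\in L^2(\mu).
\]

\subsection{Finite particle case}
The natural $N$-particle model is the set of roots of the $SU(2)$ polynomial
\[
 f_N(z)=\sum_{n=0}^N\xi_n\binom Nn^{1/2}z^n .
\]
We view the roots on the Riemann sphere $\mathbb S_N$ with metric $N(1+|z|^2)^{-2}|\diff z|^2$, so that their intensity is again $1/\pi$. Their joint law $\mu_N$ has Lebesgue density proportional to
\[
 \prod_{i<j}|z_i-z_j|^2\,\Bigl(\sum_{n=0}^N\binom Nn^{-1}|\sigma_n(z_1,\ldots,z_N)|^2\Bigr)^{-(N+1)},
\]
where $\sigma_n$ is the $n$-th elementary symmetric polynomial \cite{BBL92}. The interaction is thus not a sum of pair terms. Put $\E_N(F)=\frac12\int\sum_i|\nabla_iF|^2\diff\mu_N$.

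\begin{theorem}[Spectral gap for the $N$-particle system]\label{thm:fin}
For every $N\ge1$ and every symmetric Lipschitz function $F:(\mathbb S_N)^N\to\R$,
\[
 \Var_{\mu_N}(F)\le 8\,\E_N(F).
\]
\end{theorem}

\begin{corollary}\label{cor:conc}
If $F$ is symmetric and $1$-Lipschitz for the Riemannian product metric on $(\mathbb S_N)^N$, then $\mu_N(|F-\mu_N(F)|\ge t)\le6e^{-t/2}$ for all $N\ge 1$ and $t\ge0$.
\end{corollary}

For example, the quadratic transport distance between $\sum_i\delta_{z_i}$ and the uniform measure of mass $N$ is at least of order $\sqrt N$, but its fluctuations remain bounded.

\subsection{A general criterion}\label{ss:gen}
Let $M$ be a connected Riemann surface with a smooth conformal metric and area measure $A$, and put $m=A/\pi$. Let $(e_n)$ be a finite or infinite sequence of holomorphic sections of a line bundle on $M$. We assume that, in local trivialisations,
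\[
 K(x,y)=\sum_ne_n(x)\overline{e_n(y)}
\]
converges locally uniformly and that $K(x,x)>0$. The associated \emph{Gaussian analytic function} is $f=\sum_n\xi_ne_n$. Its correlation
\[
 \rho(x,y)=\frac{|K(x,y)|}{\sqrt{K(x,x)K(y,y)}}\in[0,1]
\]
does not depend on the trivialisation. Cylinder functions and $\E$ are defined by \eqref{eq:cyl} and \eqref{eq:form}, using the metric of $M$.

\begin{theorem}[Gap criterion]\label{thm:gen}
Suppose that there are a continuous function $h:M\to(0,\infty)$ and a constant $\Lambda\in(0,\infty)$ such that
\begin{equation}\label{eq:schur}
 \int_M\frac{\rho(x,y)}{\sqrt{1-\rho(x,y)^2}}\,h(y)\,m(\diff y)\le\Lambda\,h(x)\qquad\text{for all }x\in M .
\end{equation}
Then every cylinder function of the zeros of $f$ satisfies
\[
 \Var(F)\le c_0\Lambda\,\E(F),\qquad c_0=2\log2\,\Bigl(1+\sqrt{\frac{\pi}{2e}}\Bigr)<2.45 .
\]
\end{theorem}

No invariance is assumed, and the metric is arbitrary. The linear dependence on $\Lambda$ cannot be improved (Remark~\ref{rem:opt}). The criterion covers the following further models.

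\begin{corollary}\label{cor:ex}
\leavevmode
\begin{enumerate}
\item For every $L>1$, the zeros of the hyperbolic Gaussian analytic function, with $K(z,w)=(1-z\overline w)^{-L}$, satisfy a Poincar\'e inequality for the hyperbolic metric.
\item Let $\mathcal L$ be a positive Hermitian line bundle on a compact Riemann surface with curvature metric $\omega$. Let $(e_n)$ be an $L^2$-orthonormal basis of $H^0(\mathcal L^N)$. For all large $N$, the zeros satisfy a Poincar\'e inequality for the metric $N\omega$, with a constant independent of $N$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}
The structure factor of $\mu$ is known explicitly \cite{FH99,NS11}:
\[
 S(p)=\frac{|p|^4}{16}\sum_{n\ge1}n^{-3}e^{-|p|^2/(4n)} .
\]
A density wave of frequency $p$ has Rayleigh quotient $|p|^2/(2S(p))$. For Ginibre this quotient tends to the gap as $p\to0$. Here it diverges both as $p\to0$ and as $p\to\infty$, so the slowest density wave has microscopic wavelength. This computation gives the upper bound in Theorem~\ref{thm:inf}. It gives no lower bound, because the difficulty lies in nonlinear observables supported on rare events.

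The results of \cite{Suz26,Cha26}, and the exponential decay of correlations proved by Boursier and Lebl\'e \cite{BL26} for $\beta\le2$, concern Coulomb gases. Theorem~\ref{thm:gen} provides a class of particle systems with a gap that are not Coulomb gases. For the Gaussian entire function, earlier work on fluctuations includes the central limit theorems of \cite{ST04,NS11} for linear statistics and the almost independence of distant regions used in \cite{NS11}. The bound \eqref{eq:decay} applies to arbitrary cylinder functions, with no dependence on the sizes of $U$ and $V$.

Unlike \cite{Suz26}, we do not find the exact value of the gap. In particular we do not decide whether it increases in the passage from the sphere to the plane. We also leave the logarithmic Sobolev inequality open.

\subsection{Proof outline}
Let $\tf=sf+\sqrt{\tau}f^\circ$, where $\tau=1-s^2$ and $f^\circ$ is an independent copy of $f$. The Gaussian interpolation formula gives
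\[
 \Var(F)\le\frac12\int_0^1\EE\sum_{x\in\gamma_f}\sum_{y\in\gamma_{\tf}}\rho(x,y)\,
 \frac{|\nabla_xF(\gamma_f)|\,|\nabla_yF(\gamma_{\tf})|}{|Df(x)|\,|D\tf(y)|}\diff s ,
\]
where $|Df|$ is the normalised modulus of the derivative. We apply the Cauchy--Schwarz inequality \emph{crosswise}, pairing the gradient of each copy with the singular factor of the other. Given $f$, the factor $|D\tf(y)|^{-2}$ then cancels the Jacobian in the Kac--Rice formula for the zeros of $\tf$.

This alone is not enough. It leaves in front of $|\nabla_xF|^2$ a local average of $\log_+(1/|f|)$, because every dyadic value of $\tau$ above the local size of $|f|^2$ makes a contribution of order one. We therefore insert into the Cauchy--Schwarz inequality a weight of the form $1+c\sqrt\tau\,I$, where $I$ is a local average of $1/|f|$. On the copy being averaged this weight costs only a constant, since noise of size $\sqrt\tau$ has just been added to it. On the other copy it suppresses the scales $\sqrt\tau\gg1/I$. The scales $\sqrt\tau\ll1/I$ are suppressed by the Kac--Rice density itself. The remaining integral is invariant under rescaling of $I$, and so is bounded by a universal constant (Lemma~\ref{lem:weight}).

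The interpolation formula is classical \cite{HP95,Cha14}. It was combined with Kac--Rice formulas by Beliaev, Muirhead and Rivera \cite{BMR20} to study topological events of real Gaussian fields. The crosswise pairing and the weight are the new ingredients.

\section{Proof of Theorem~\ref{thm:gen}}
Throughout this section we work in the setting of Section~\ref{ss:gen} and assume \eqref{eq:schur}. For a holomorphic section $u$, and in a chart where the metric is $\vartheta|\diff z|^2$, put
\[
 |u(x)|_K=\frac{|u(x)|}{\sqrt{K(x,x)}},\qquad
 |Du(x)|=\frac{|u'(x)|}{\sqrt{K(x,x)\vartheta(x)}}\quad\text{when }u(x)=0 .
\]
Both quantities are intrinsic. We identify $\gamma_u$ with the zero set of $u$.

A centred ball has the largest Gaussian measure among its translates. Hence, if $\zeta$ is a standard complex Gaussian variable,
\begin{equation}\label{eq:neg}
 \EE|a+\sigma\zeta|^{-1}\le\EE|\sigma\zeta|^{-1}=\frac{\sqrt\pi}{\sigma},\qquad a\in\C,\ \sigma>0 .
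\end{equation}

\subsection{The Kac--Rice formula}
We need the following form of a standard identity \cite{AW09}. We include the proof because our weights are merely measurable.

\begin{lemma}\label{lem:KR}
Let $v$ be a deterministic holomorphic section, let $\sigma>0$, and put $u=v+\sigma f$. Almost surely all zeros of $u$ are simple, and for every measurable $H\ge0$,
\begin{equation}\label{eq:KR}
 \EE\sum_{y\in\gamma_u}\frac{H(y,u)}{|Du(y)|^2}
 \le\frac1{\sigma^2}\int_Me^{-|v(y)|_K^2/\sigma^2}\,\EE\bigl[H(y,u)\,\big|\,u(y)=0\bigr]\,m(\diff y).
\end{equation}
Here the conditional law is the Gaussian one, namely the law of $u-u(y)K(\cdot,y)/K(y,y)$. Under this law,
\begin{equation}\label{eq:cond}
 \EE\bigl[\,|u(w)|_K^{-1}\,\big|\,u(y)=0\bigr]\le\frac{\sqrt\pi}{\sigma\sqrt{1-\rho(y,w)^2}} .
\end{equation}
\end{lemma}

\begin{proof}
By a countable partition of $M$, we may suppose that $H$ is supported in a connected chart $U$ on which some $e_n$ does not vanish. Write $u=u_0+\sigma\xi_ne_n$, with $u_0$ independent of $\xi_n$, and set $\psi=-u_0/(\sigma e_n)$. A point $y\in U$ is a zero of $u$ exactly when $\psi(y)=\xi_n$, and then $|u'(y)|=\sigma|e_n(y)|\,|\psi'(y)|$. The critical values of $\psi$ form a countable set, so the zeros are almost surely simple.

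Integrate first over $\xi_n$ and apply the area formula to $\psi$. This gives
\[
 \EE\sum_{y\in\gamma_u}\frac{H(y,u)}{|u'(y)|^2}
 \le\int_U\EE\Bigl[H\bigl(y,u_0+\sigma\psi(y)e_n\bigr)\frac{e^{-|\psi(y)|^2}}{\pi\sigma^2|e_n(y)|^2}\Bigr]\diff^2y .
\]
Fix $y$, and replace $\psi(y)$ by $\psi(y)+t/(\sigma e_n(y))$ in the integrand. We obtain a disintegration of the law of $u$ along $u(y)=t$, which is weakly continuous in $t\in\C$. The Gaussian conditional laws, multiplied by the density of $u(y)$ at $t$, form another weakly continuous disintegration. The two therefore agree at $t=0$. The density of $u(y)$ at zero is $e^{-|v(y)|_K^2/\sigma^2}/(\pi\sigma^2K(y,y))$. Replacing $H$ by $K(y,y)\vartheta(y)H$ yields \eqref{eq:KR}.

Under the conditional law, $u(w)/\sqrt{K(w,w)}$ is a complex Gaussian variable of variance $\sigma^2(1-\rho(y,w)^2)$. So \eqref{eq:cond} follows from \eqref{eq:neg}.
\end{proof}

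\subsection{The two-copy formula}
Let $\mathbb D^{1,2}$ be the Gaussian Sobolev space of functions of $(\xi_n)$, see \cite{Nua06}. Write $\partial_n$ for the Wirtinger derivative $\partial/\partial\xi_n$. For a cylinder function $F$ and a point $x$ in a chart, put $\partial_xF=\sum_i(\partial_i\Theta)\,\partial\varphi_i(x)$, where $\partial=\partial/\partial z$. Since $F$ is real,
\[
 |\partial_xF|=\tfrac12\sqrt{\vartheta(x)}\,|\nabla_xF| .
\]

\begin{lemma}\label{lem:der}
For every cylinder function $F$, the random variable $\Phi=F(\gamma_f)$ belongs to $\mathbb D^{1,2}$, and
\begin{equation}\label{eq:der}
 \partial_n\Phi=-\sum_{x\in\gamma_f}\partial_xF(\gamma_f)\,\frac{e_n(x)}{f'(x)} .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule it suffices to treat $X=\langle\varphi,\gamma_f\rangle$. By linearity we may assume that $\varphi$ is supported in a compact subset $B$ of a chart. The Poincar\'e--Lelong formula gives
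\[
 X=\frac1{4\pi}\int\Delta\varphi\,\log|f|_K^2\diff A+\text{const}.
\]
Let $X_\varepsilon$ be the same expression with $\log(|f|_K^2+\varepsilon)$ in place of $\log|f|_K^2$. Then $X_\varepsilon\in\mathbb D^{1,2}$, and $X_\varepsilon\to X$ in $L^2$ as $\varepsilon\downarrow0$. Furthermore,
\[
 \partial_nX_\varepsilon=\frac1{4\pi}\int\Delta\varphi\;\frac{e_n}{f}\,\frac{|f|_K^2}{|f|_K^2+\varepsilon}\diff A .
\]
The $\ell^2$-norm in $n$ of the integrand is at most $|\Delta\varphi|\,|f|_K^{-1}$. Conditioning on $f(x)$ and using \eqref{eq:neg} twice, we get
\[
 \EE\Bigl(\int_B|f|_K^{-1}\diff m\Bigr)^2\le\pi\int_B\int_B\frac{m(\diff x)\,m(\diff y)}{\sqrt{1-\rho(x,y)^2}}<\infty .
\]
Finiteness follows from \eqref{eq:schur}, because $(1-\rho^2)^{-1/2}\le1+\rho(1-\rho^2)^{-1/2}$ and $h$ is bounded above and below on $B$. By dominated convergence, $X\in\mathbb D^{1,2}$ and
\[
 \partial_nX=\frac1\pi\int(\overline\partial\partial\varphi)\,\frac{e_n}f\diff^2z
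 =-\sum_{x\in\gamma_f}\partial\varphi(x)\frac{e_n(x)}{f'(x)} .
\]
The last equality is the Cauchy--Pompeiu formula, since $e_n/f$ has only simple poles.
\end{proof}

For $s\in(0,1)$ put $\tau=1-s^2$ and $\tf=sf+\sqrt\tau f^\circ$, where $f^\circ$ is an independent copy of $f$. The pair $(f,\tf)$ is exchangeable. For real $\Phi,\Psi\in\mathbb D^{1,2}$, the interpolation formula \cite{HP95,Cha14} reads
\begin{equation}\label{eq:interp}
 \Cov(\Phi,\Psi)=2\operatorname{Re}\int_0^1\EE\sum_n\partial_n\Phi(f)\,\overline{\partial_n\Psi(\tf)}\diff s .
\end{equation}
On the $j$-th Wiener chaos it reduces to $\int_0^1js^{j-1}\diff s=1$. Insert \eqref{eq:der} into \eqref{eq:interp}, carry out the sum over $n$, and take absolute values. For cylinder functions $F$ and $G$ we obtain
\begin{equation}\label{eq:two}
 |\Cov(F,G)|\le\frac12\int_0^1\EE\sum_{x\in\gamma_f}\sum_{y\in\gamma_{\tf}}\rho(x,y)\,
 \frac{|\nabla_xF(\gamma_f)|\,|\nabla_yG(\gamma_{\tf})|}{|Df(x)|\,|D\tf(y)|}\diff s .
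\end{equation}

\subsection{Weight lemma}
To obtain \eqref{eq:decay} at the same time, we allow a more general kernel. Let $J\ge0$ be a symmetric Borel function on $M\times M$, and let $\Lambda_J\in(0,\infty)$ satisfy
\begin{equation}\label{eq:J}
 \int_M\frac{J(x,y)}{\sqrt{1-\rho(x,y)^2}}\,h(y)\,m(\diff y)\le\Lambda_J\,h(x)\qquad\text{for all }x\in M .
\end{equation}
Set $\kappa=(2e)^{-1/2}=\max_{r>0}re^{-r^2}$. For a holomorphic section $u$, define
\[
 I(u,x)=\frac1{h(x)}\int_M\frac{J(x,w)h(w)}{|u(w)|_K}\,m(\diff w),\qquad
 W_s(u,x)=1+\frac{\kappa\sqrt\tau}{\Lambda_J}\,I(u,x).
\]
In the situation of Lemma~\ref{lem:KR}, the bounds \eqref{eq:cond} and \eqref{eq:J} give
\begin{equation}\label{eq:Icond}
 \EE\bigl[I(u,y)\,\big|\,u(y)=0\bigr]\le\frac{\sqrt\pi\,\Lambda_J}{\sigma},
\end{equation}
whatever the mean $v$. Now apply \eqref{eq:KR} with $v=0$, $\sigma=1$ and $H(y,u)=\mathbf 1_B(y)I(u,y)$, where $B$ is compact. It follows that, almost surely, $I(f,x)<\infty$ at every zero $x$ of $f$.

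\begin{lemma}\label{lem:weight}
Fix a holomorphic section $v$ and a point $x$ with $I(v,x)<\infty$. Put $u_s=sv+\sqrt\tau f^\circ$ and
\[
 Q_s(v,x)=\EE\sum_{y\in\gamma_{u_s}}\frac{J(x,y)}{|Du_s(y)|^2}\cdot\frac{h(y)W_s(u_s,y)}{h(x)W_s(v,x)} .
\]
Then
\[
 \int_0^1Q_s(v,x)\diff s\le c_0\Lambda_J .
\]
\end{lemma}

\begin{proof}
\step{Step 1. Averaging over the noise}
By \eqref{eq:Icond} with $\sigma=\sqrt\tau$,
\[
 \EE\bigl[W_s(u_s,y)\,\big|\,u_s(y)=0\bigr]\le1+\kappa\sqrt\pi .
\]
Lemma~\ref{lem:KR} therefore yields
\begin{equation}\label{eq:Q}
 Q_s(v,x)\le\frac{1+\kappa\sqrt\pi}{\tau\,W_s(v,x)}\cdot\frac1{h(x)}\int_MJ(x,y)h(y)\,e^{-s^2|v(y)|_K^2/\tau}\,m(\diff y).
\end{equation}

\step{Step 2. Two bounds for the density}
Write $I=I(v,x)$. If $I=0$, then $J(x,\cdot)=0$ almost everywhere and $Q_s=0$. So assume $I>0$, and set
\[
 t=t(s)=\frac{\kappa I}{\Lambda_J}\cdot\frac{\sqrt\tau}{s},\qquad\text{so that}\quad W_s(v,x)=1+st .
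\]
The last factor in \eqref{eq:Q} is at most $\Lambda_J$, by \eqref{eq:J}. Since $e^{-r^2}\le\kappa/r$, it is also at most $\kappa I\sqrt\tau/s=\Lambda_Jt$. Hence
\[
 Q_s(v,x)\le(1+\kappa\sqrt\pi)\,\Lambda_J\,\frac{\min(1,t)}{\tau(1+st)} .
\]

\step{Step 3. Integration over the scales}
The map $s\mapsto t$ is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and $\diff t/t=-\diff s/(s\tau)$. Since $s/(1+st)\le1/(1+t)$,
\[
 \int_0^1\frac{\min(1,t)}{\tau(1+st)}\diff s\le\int_0^\infty\frac{\min(1,t)}{t(1+t)}\diff t=2\log2 .
\]
This bound does not involve $I$. As $c_0=2\log2\,(1+\kappa\sqrt\pi)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
The theorem is the case $F=G$, $J=\rho$ of the following statement.

\begin{proposition}\label{prop:cov}
Let the cylinder functions $F$ and $G$ be $U$-local and $V$-local. If $J$ satisfies \eqref{eq:J} and $\rho\le J$ on $U\times V$, then
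\[
 |\Cov(F,G)|\le c_0\Lambda_J\,\E(F)^{1/2}\E(G)^{1/2}.
\]
\end{proposition}

\begin{proof}
Only pairs $(x,y)\in U\times V$ contribute to \eqref{eq:two}, so we may replace $\rho$ by $J$ there. For $x\in\gamma_f$ and $y\in\gamma_{\tf}$ put
\[
 \theta=\frac{h(y)W_s(\tf,y)}{h(x)W_s(f,x)},
\]
which almost surely lies in $(0,\infty)$. We factor the summand as
\[
 \frac{|\nabla_xF|\,|\nabla_yG|}{|Df(x)|\,|D\tf(y)|}
 =\frac{\theta^{1/2}|\nabla_xF|}{|D\tf(y)|}\cdot\frac{\theta^{-1/2}|\nabla_yG|}{|Df(x)|} .
\]
The Cauchy--Schwarz inequality gives $|\Cov(F,G)|\le\frac12(P_FP_G)^{1/2}$, where
\[
 P_F=\int_0^1\EE\sum_{x,y}J(x,y)\frac{\theta\,|\nabla_xF(\gamma_f)|^2}{|D\tf(y)|^2}\diff s,\qquad
 P_G=\int_0^1\EE\sum_{x,y}J(x,y)\frac{|\nabla_yG(\gamma_{\tf})|^2}{\theta\,|Df(x)|^2}\diff s .
\]
In $P_F$ we condition on $f$ and apply Lemma~\ref{lem:weight} with $v=f$:
\[
 P_F=\EE\sum_{x\in\gamma_f}|\nabla_xF(\gamma_f)|^2\int_0^1Q_s(f,x)\diff s\le2c_0\Lambda_J\,\E(F).
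\]
Exchanging $(f,x)$ with $(\tf,y)$ preserves the law and the kernel $J$, and turns $\theta$ into $\theta^{-1}$. So the same argument gives $P_G\le2c_0\Lambda_J\E(G)$.
\end{proof}

\begin{remark}[Optimality]\label{rem:opt}
Take $f=\xi_0+\xi_1z^q$ on $M=\C\setminus\{0\}$, with the pull-back of the metric of $\mathbb S_1$ under $z\mapsto z^q$. By \eqref{eq:sphere} below, condition \eqref{eq:schur} holds with $h=1$ and $\Lambda=q\pi/2$. Fix a non-zero real $\varphi\in C_c^\infty(M)$ and let $F(\gamma)=q^{-1}\sum_{x\in\gamma}\varphi(x^q)$. Then $F(\gamma_f)=\varphi(-\xi_0/\xi_1)$ has a positive variance independent of $q$, while $\E(F)$ is a constant multiple of $1/q$. Thus the Poincar\'e constant is of order $\Lambda$.
\end{remark}

\section{Proof of Theorem~\ref{thm:fin}}
Here $K(z,w)=(1+z\overline w)^N$. The function $\rho$ is invariant under rotations of the sphere, so it suffices to check \eqref{eq:schur} at $x=0$, with $h=1$. Under $m$, the variable $r=(1+|w|^2)^{-1}$ is uniformly distributed on $(0,1)$ with total mass $N$, and $\rho(0,w)^2=r^N$. Consequently we can take
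\begin{equation}\label{eq:sphere}
 \Lambda=N\int_0^1\frac{r^{N/2}}{\sqrt{1-r^N}}\diff r=\int_0^1\frac{t^{1/N}}{\sqrt{t(1-t)}}\diff t\le\pi .
\end{equation}
Since $c_0\pi<8$, Theorem~\ref{thm:gen} gives the inequality for cylinder functions.

Embed the sphere in $\R^3$. Every polynomial on $(\R^3)^N$ which is symmetric in the $N$ points is a polynomial in linear statistics, and so restricts to a cylinder function. These restrictions are $C^1$-dense in the smooth symmetric functions. Finally, a symmetric Lipschitz function can be mollified in each variable by the same rotation-invariant kernel. The gradients stay bounded and converge almost everywhere, and $\mu_N$ is absolutely continuous. The inequality therefore passes to the limit. \qed

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
A Poincar\'e inequality $\Var(G)\le C\int|\nabla G|^2$ implies $\EE\,e^{(F-\EE F)/\sqrt C}\le3$ for $1$-Lipschitz $F$ \cite[Section~4.4]{BGL14}. The proof applies the inequality only to the functions $G=e^{aF}$, which are symmetric when $F$ is. Here $C=4$. Apply Markov's inequality to $F$ and to $-F$.
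\end{proof}

\section{Proof of Theorem~\ref{thm:inf}}
In this section $M=\C$ with the Euclidean metric and $e_n(z)=z^n/\sqrt{n!}$. Thus $K(z,w)=e^{z\overline w}$ and $\rho(z,w)=e^{-|z-w|^2/2}$.

\step{Step 1. The covariance bound}
For $d\ge0$, take $h=1$ and $J(z,w)=\rho(z,w)\mathbf 1_{\{|z-w|\ge d\}}$. The integral in \eqref{eq:J} equals
\[
 \int_{d^2}^\infty\frac{e^{-t/2}}{\sqrt{1-e^{-t}}}\diff t=2\arcsin\bigl(e^{-d^2/2}\bigr)\le\pi e^{-d^2/2}.
\]
The case $d=0$ verifies \eqref{eq:schur} with $\Lambda=\pi$. Since $c_0\pi<8$, Proposition~\ref{prop:cov} gives \eqref{eq:decay}. In particular,
\begin{equation}\label{eq:PI}
 \Var(F)\le8\,\E(F)\qquad\text{for every cylinder function }F.
\end{equation}

\step{Step 2. Closability}
Let $(F_j)$ be cylinder functions which tend to zero in $L^2(\mu)$ and are Cauchy for $\E$. Then $\partial_xF_j$ converges to some $a_x$ in the norm $(\EE\sum_{x\in\gamma_f}|\cdot|^2)^{1/2}$. We must show that $a=0$.

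Put $v_n(x)=e_n(x)/f'(x)$ for $x\in\gamma_f$. By Lemma~\ref{lem:KR},
\begin{equation}\label{eq:vn}
 \EE\|v_n\|_{\ell^2(\gamma_f)}^2\le\int_\C|e_n(z)|^2e^{-|z|^2}\,m(\diff z)=1 .
\end{equation}
By \eqref{eq:der} and the Cauchy--Schwarz inequality, the derivatives of $\Phi_j=F_j(\gamma_f)$ satisfy $\partial_n\Phi_j\to-\sum_xa_xv_n(x)$ in $L^1$. If $\Psi$ is a smooth function of finitely many coefficients, bounded together with its derivatives, Gaussian integration by parts gives
\[
 \EE[\Psi\,\partial_n\Phi_j]=\EE\bigl[\Phi_j(\overline{\xi_n}\Psi-\partial_n\Psi)\bigr]\longrightarrow0 .
\]
Hence, almost surely, $\sum_xa_xv_n(x)=0$ for every $n$.

By \eqref{eq:vn}, the series $\sum_n(n+1)^{-2}\|v_n\|^2$ converges almost surely. Let $u=\sum_nu_ne_n$ be any entire function with
\[
 \int_\C|z|^4|u(z)|^2e^{-|z|^2}\,m(\diff z)=\sum_n(n+1)(n+2)|u_n|^2<\infty .
\]
Then $\sum_nu_nv_n$ converges in $\ell^2(\gamma_f)$ to $u/f'$, and therefore
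\begin{equation}\label{eq:ann}
 \sum_{x\in\gamma_f}a_x\frac{u(x)}{f'(x)}=0 .
\end{equation}
This holds, on one event of probability one, for all such $u$ simultaneously.

The integral $\int|f|^2e^{-|z|^2}(1+|z|)^{-4}\diff m$ has finite expectation. We may thus take $u=f/q$ in \eqref{eq:ann}, where $q(z)=\prod_{i=1}^4(z-x_i)$ and $x_1,\ldots,x_4$ are any four distinct zeros. The result is
\[
 \sum_{i=1}^4\frac{a_{x_i}}{q'(x_i)}=0 .
\]
So all third divided differences of $a$ vanish, and $a$ is the restriction to $\gamma_f$ of a polynomial of degree at most two. Almost surely $\gamma_f$ is unbounded and $a\in\ell^2(\gamma_f)$. Hence $a=0$.

This proves closability. Applied to a constant sequence, it also shows that $\E$ is well defined on $\mu$-equivalence classes. Inequality \eqref{eq:PI} extends to $\D$ by density, so the gap is at least $1/8$.

\step{Step 3. Upper bound}
For real $\varphi\in C_c^\infty(\C)$, the linear statistic $X_\varphi=\langle\varphi,\gamma\rangle$ belongs to $\D$, by truncation. We have
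\[
 \Cov\bigl(\log|f(z)|^2,\log|f(w)|^2\bigr)=\sum_{n\ge1}n^{-2}\rho(z,w)^{2n},
\]
see \cite[Section~3.5]{HKPV09}. Together with the Poincar\'e--Lelong formula, this gives
\[
 \Var(X_\varphi)=\frac1\pi\int S(p)|\widehat\varphi(p)|^2\frac{\diff^2p}{(2\pi)^2},\qquad
 \E(X_\varphi)=\frac1{2\pi}\int|p|^2|\widehat\varphi(p)|^2\frac{\diff^2p}{(2\pi)^2}.
\]
Take $\varphi(z)=\chi(z/R)\cos(2\operatorname{Re}z)$ with a non-zero real $\chi\in C_c^\infty(\C)$, and let $R\to\infty$. The Rayleigh quotient tends to the value of $|p|^2/(2S(p))$ at $|p|=2$. Keeping only the first term of the series, $S(p)\ge e^{-1}$ there. The gap is therefore at most $2e$. \qed

\section{Proof of Corollary~\ref{cor:ex}}
\step{The hyperbolic case}
Use the metric $(1-|z|^2)^{-2}|\diff z|^2$ on the unit disc. The kernel $R=\rho/\sqrt{1-\rho^2}$ is M\"obius invariant, and $\rho(0,w)=(1-|w|^2)^{L/2}$. Let $P(z,\zeta)=(1-|z|^2)/|z-\zeta|^2$ be the Poisson kernel, and put $h(z)=P(z,1)^{1/2}$. If $g$ is a disc automorphism with $g(0)=z$, then $P(gw,1)=P(z,1)P(w,g^{-1}1)$. By this identity and rotation invariance,
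\[
 \int R(z,w)h(w)\,m(\diff w)=\Lambda h(z),\qquad\Lambda=\int R(0,w)h(w)\,m(\diff w).
\]
Near $w=0$ we have $R(0,w)=O(1/|w|)$. As $r\to1$, the mean of $h$ over the circle $|w|=r$ is $O\bigl((1-r)^{1/2}\log\frac1{1-r}\bigr)$. Hence $\Lambda<\infty$ when $L/2+1/2-2>-1$, that is, when $L>1$. Theorem~\ref{thm:gen} applies.

\step{The compact case}
We use the Bergman kernel estimates of Shiffman and Zelditch \cite[Section~2]{SZ08}. There is $b>0$ such that, uniformly in $x$, the correlation $\rho_N$ satisfies the following in a normal holomorphic coordinate centred at $x$:
\[
 \rho_N\bigl(x,x+u/\sqrt N\bigr)=e^{-|u|^2/2}\bigl(1+O(|u|^2N^{-1/4})\bigr)\qquad\text{for }|u|\le b\sqrt{\log N},
\]
and $\rho_N(x,y)=O(N^{-2})$ for all other $y$. For large $N$, the first estimate gives $\rho_N\le e^{-|u|^2/4}$, so this region contributes $O(1)$ to \eqref{eq:schur} with $h=1$. The whole surface has area $O(N)$ for the metric $N\omega$, so the remaining region contributes $O(1/N)$. Theorem~\ref{thm:gen} applies with $\Lambda$ independent of $N$. \qed

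\begin{thebibliography}{HK{$^+$}09}
\bibitem[AW09]{AW09} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[BBL92]{BBL92} E. Bogomolny, O. Bohigas and P. Leboeuf, Distribution of roots of random polynomials, \emph{Phys. Rev. Lett.} 68 (1992), 2726--2729.

\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[BL26]{BL26} J. Boursier and T. Lebl\'e, Existence of a fluid phase for the two-dimensional one-component plasma, arXiv:2611.17174.

\bibitem[BMR20]{BMR20} D. Beliaev, S. Muirhead and A. Rivera, A covariance formula for topological events of smooth Gaussian fields, \emph{Ann. Probab.} 48 (2020), 2845--2893.

\bibitem[Cha14]{Cha14} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.

\bibitem[Cha26]{Cha26} D. Chafa\"i, An optimal Poincar\'e inequality for the complex Ginibre log-gas, arXiv:2608.19358.

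\bibitem[FH99]{FH99} P. J. Forrester and G. Honner, Exact statistical properties of the zeros of complex random polynomials, \emph{J. Phys. A} 32 (1999), 2961--2981.

\bibitem[GP17]{GP17} S. Ghosh and Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, \emph{Duke Math. J.} 166 (2017), 1789--1858.

\bibitem[HK{$^+$}09]{HKPV09} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, American Mathematical Society, 2009.

\bibitem[HP95]{HP95} C. Houdr\'e and V. P\'erez-Abreu, Covariance identities and inequalities for functionals on Wiener and Poisson spaces, \emph{Ann. Probab.} 23 (1995), 400--419.

\bibitem[NS11]{NS11} F. Nazarov and M. Sodin, Fluctuations in random complex zeroes: asymptotic normality revisited, \emph{Int. Math. Res. Not.} (2011), 5720--5759.

\bibitem[Nua06]{Nua06} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

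\bibitem[Osa13]{Osa13} H. Osada, Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials, \emph{Ann. Probab.} 41 (2013), 1--49.

\bibitem[ST04]{ST04} M. Sodin and B. Tsirelson, Random complex zeroes, I. Asymptotic normality, \emph{Israel J. Math.} 144 (2004), 125--149.

\bibitem[Suz26]{Suz26} K. Suzuki, Spectral gap for unlabelled Ginibre interacting Brownian motion, arXiv:2608.17437.

\bibitem[SZ08]{SZ08} B. Shiffman and S. Zelditch, Number variance of random zeros on complex manifolds, \emph{Geom. Funct. Anal.} 18 (2008), 1422--1475.
\end{thebibliography}

\end{document}
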